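\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A statistical version of Cobham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Cobham's theorem, finite automata working in multiplicatively independent bases cannot recognise the same set, except in trivial cases. We prove an independence law of this kind which needs no finiteness of the state space. Take any number of sets of integers, described in pairwise multiplicatively independent bases by rules of finite VC dimension, for instance by polynomial inequalities between regular sequences. Then every interval splits into boundedly many arithmetic progressions on which the sets are, on average, nearly jointly independent. We deduce product formulae for densities and limit laws, and a density version of Cobham's theorem for probabilistic and quantum automata, for which the exact version is false.
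\end{abstract}

\maketitle

\section{Introduction}

The expansions of an integer in multiplicatively independent bases are expected to have nothing in common, except that they all reveal its approximate size and its residues to small moduli. Cobham's theorem \cite{Cobham} confirms one consequence of this principle: a set recognised by finite automata in two such bases is ultimately periodic. Byszewski and Konieczny \cite{BK} showed that if the two automata agree only \emph{almost everywhere}, that is, outside a set of density zero, then the set is periodic almost everywhere. The principle predicts much more. Digital properties in different bases should be statistically independent, and not merely distinct. This should hold for any number of bases, and it should not depend on the properties being recognisable with finite memory. The aim of this paper is to prove a theorem of this generality.

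Let $k\geq2$ and let $a\colon\NN_0\to\CC$. A \emph{window} of $a$ of length $j$ is a function obtained by letting $j$ consecutive base-$k$ digits vary while all the others are frozen:
$$
 y\longmapsto a(k^{i+j}x+k^iy+z),\qquad 0\leq y<k^j,
$$
where $i,x\geq0$ and $0\leq z<k^i$. Let $\cW_j(a)$ be the set of these functions, with the $L^2$ metric of the uniform probability measure on $[0,k^j)$. We call $a$ \emph{$(k,D)$-tame} if $|a|\leq1$ and, for all $j$ and all $0<\delta\leq1/2$, the set $\cW_j(a)$ can be split into at most $\delta^{-D}$ classes of diameter at most $\delta$. We call $a$ \emph{$k$-tame} if this holds for some $D$. A set is tame if its indicator function is.

A set is $k$-tame as soon as the families $\cW_j$ have bounded Vapnik--Chervonenkis (VC) dimension. The main examples are the \emph{$k$-semialgebraic} sets, by which we mean Boolean combinations of sets defined by polynomial inequalities between real $k$-regular sequences in the sense of Allouche and Shallit \cite{AS}. They include the automatic sets, and the sets obtained by comparing digit sums, numbers of occurrences of digit blocks, or entries of matrix products taken along the digits. They also include the \emph{$k$-stochastic} sets, that is, those whose base-$k$ expansions are accepted by a probabilistic automaton with an arbitrary cut-point \cite{Rabin}, and the corresponding sets for one-way quantum finite automata.

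\begin{maintheorem*}
Let $k_1,\dots,k_r\geq2$ be pairwise multiplicatively independent integers, let $D\geq1$ and let $\e>0$. There is a constant $C$ with the following property. If $a_s$ is a $(k_s,D)$-tame sequence for $1\leq s\leq r$, then every finite interval $I\subset\NN_0$ can be partitioned into at most $C$ arithmetic progressions $P$, all with the same difference $q\leq C$, so that
$$
 \sum_P\frac{|P|}{|I|}\,\Big|\,\EE_{n\in P}\prod_{s=1}^ra_s(n)-\prod_{s=1}^r\EE_{n\in P}\,a_s(n)\Big|\leq\e.
$$
\end{maintheorem*}

The bases need not be coprime, and $I$ may be arbitrarily short compared with its distance from the origin. The partition cannot be dispensed with, since intervals and residue classes are tame in every base. When all but one of the sequences are equidistributed in arithmetic progressions, the theorem gives an asymptotic product formula (Corollary \ref{cor:product}). For two sets which coincide almost everywhere we obtain the following.

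\begin{theorem}\label{thm:cobham}
Let $k,l\geq2$ be multiplicatively independent. Let $A$ be a $k$-tame set and $B$ an $l$-tame set, and suppose that they coincide almost everywhere.
\begin{enumerate}
\item For every $\e>0$ there is $C$ such that, for all large $N$, the set $A\cap[0,N)$ differs in at most $\e N$ elements from a union of at most $C$ arithmetic progressions.
\item If $k$ and $l$ are coprime, $A$ is $k$-semialgebraic and $B$ is $l$-semialgebraic, then $A$ and $A+q$ coincide almost everywhere for some $q\geq1$.
\end{enumerate}
\end{theorem}

Exceptional sets of density zero are unavoidable here, even if $A=B$: the powers of $6$ are both $2$-stochastic and $3$-stochastic. Nor can the conclusion of (2) be strengthened to periodicity almost everywhere. We do not know whether coprimality is needed in (2).

Two lines of research lead to these results. The first consists of extensions of Cobham's theorem, to several dimensions \cite{Semenov}, morphic sequences \cite{Durand}, regular sequences \cite{Bell} and Mahler series \cite{AB}, among others. Bell's theorem concerns equality of regular sequences and gives no information on their signs or joint distribution. Closest to us are \cite{BK} and Konieczny's theorem \cite{Konieczny} that a sequence whose $k$-kernel and $l$-kernel are finite up to equality almost everywhere is almost everywhere invariant under a nonzero shift. Both treat two bases and assume finiteness of the kernel.

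The second line starts with Gelfond's problem \cite{Gelfond} on the joint distribution of digit sums in residue classes, solved for pairwise coprime bases by B\'esineau \cite{Besineau} and Kim \cite{Kim}. The sizes of digit sums are harder to handle, because they vary slowly and depend on the digits at all scales. Drmota \cite{Drmota} obtained their joint limit law in two coprime bases using Baker's theorem. Very recently, M\"ullner and Shubin treated any number of pairwise coprime bases, both for strongly connected automatic sets \cite{MS1} and for the local limit theorem for digit sums \cite{MS2}. For the sequences which they cover, their results are more precise than ours and extend to primes. The Main Theorem gives no explicit rate. On the other hand, it assumes no additivity, carry property, Fourier decay or coprimality, and it applies to the level sets of arbitrary real regular sequences, uniformly in the levels. Its proof uses neither Cobham's theorem nor any result from transcendence theory.

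The paper is organised as follows. Section \ref{sec:prelim} collects the basic properties of tame sequences. The Main Theorem is proved in Section \ref{sec:proof}. There we replace each sequence by its averages over longer and longer blocks, and show that the correlation hardly changes. A spectral argument deals with the last few digits. The other digits are removed in groups. A group is handled by Fourier analysis unless the bases satisfy an approximate linear relation at that scale. We show that such relations are rare, and that a tame sequence cannot concentrate at any given scale. The idea of comparing boundedly many types of blocks at varying offsets comes from Krebs's proof of Cobham's theorem \cite{Krebs} and from \cite{Konieczny}. Section \ref{sec:app} contains the applications, including Theorem \ref{thm:cobham}, and the appendix contains the two examples mentioned above.

\subsection*{Notation}
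Intervals consist of integers unless the context indicates otherwise. We write $\EE$ for an average over a finite set, $\|f\|_I=\EE_{n\in I}|f(n)|$, and
$$
 A_{q,H}f(n)=\EE_{0\leq t<H}f(n+qt),\qquad A_H=A_{1,H}.
$$
As usual, $e(\theta)=\exp(2\pi i\theta)$, $\|\theta\|$ is the distance from $\theta$ to $\ZZ$, and $v_p$ is the $p$-adic valuation. A function $g$ on $[0,L)$ is identified with its $L$-periodic extension. We put $\|g\|_2^2=\EE_y|g(y)|^2$ and $\hat g(\theta)=\EE_yg(y)e(-\theta y)$ for $\theta\in L^{-1}\ZZ$. Implied constants may depend on the bases and on $D$.

\section{Preliminaries}\label{sec:prelim}

Any finitely many real $k$-regular sequences occur among the coordinates of a map $V\colon\NN_0\to\RR^d$ which satisfies
\begin{equation}\label{eq:regular}
 V(kn+c)=M_cV(n)\qquad(n\geq0,\ 0\leq c<k)
\end{equation}
for some real matrices $M_c$. Conversely, the coordinates of such a map are $k$-regular. The $k$-semialgebraic sets are therefore the sets $V^{-1}(Z)$ with $Z\subset\RR^d$ semialgebraic. The probability that a probabilistic or one-way quantum finite automaton accepts the base-$k$ expansion of $n$ is a $k$-regular sequence, so the sets defined by such automata are of this form.

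\begin{lemma}\label{lem:examples}
If all the families $\cW_j(1_A)$ have VC dimension at most $d$, then $A$ is $(k,D)$-tame with $D$ depending only on $d$. If $V$ satisfies \eqref{eq:regular} and $Z$ is semialgebraic, or more generally definable in an o-minimal expansion of the real field, then $V^{-1}(Z)$ is $(k,D)$-tame. Here $D$ is independent of the matrices, and can be chosen uniformly as $Z$ ranges over a definable family.
\end{lemma}

\begin{proof}
By Haussler's theorem \cite{Haussler}, a family of subsets of a finite set with VC dimension at most $d$ is covered by $O_d(\eta^{-d})$ balls of radius $\eta$ in the normalised Hamming metric. Taking $\eta=\delta^2/4$ gives the first claim.

If $y$ has digits $y_0,\dots,y_{j-1}$, starting with the least significant, put $M(y)=M_{y_0}\cdots M_{y_{j-1}}$. Then $V(k^{i+j}x+k^iy+z)=PM(y)v$, where the matrix $P$ and the vector $v$ do not depend on $y$. So the windows are pulled back by $y\mapsto M(y)$ from the sets $\{M:PMv\in Z\}$. These form a definable family, and such families have finite VC dimension \cite[Chapter 5]{vdD}.
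\end{proof}

\begin{lemma}\label{lem:AP}
If $a$ is $(k,D)$-tame and $0\leq c<q$, then $n\mapsto a(qn+c)$ is $(k,D')$-tame, with $D'$ depending only on $D$ and $q$.
\end{lemma}

\begin{proof}
Let $n=k^{i+j}x+k^iy+z$, and write $qz+c=k^ic'+z'$ with $0\leq z'<k^i$. Then $0\leq c'<q$ and
$$
 a(qn+c)=a\big(k^{i+j}qx+k^i(qy+c')+z'\big).
$$
Thus a window of the new sequence is obtained by concatenating $q$ windows of $a$ and reading the entries at the positions $qy+c'$. Classify it by $c'$ and by the classes of diameter $\delta/\sqrt q$ which contain these $q$ windows. This gives at most $q(\sqrt q/\delta)^{Dq}$ classes of diameter at most $\delta$.
\end{proof}

The \emph{$L$-blocks} of a sequence $f$ are the functions $f_x(y)=f(Lx+y)$ on $[0,L)$. We use the same name for the intervals $[Lx,Lx+L)$. If $L$ is a power of $k$, the $L$-blocks are windows. The next lemma replaces sequences with few types of blocks by periodic ones.

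\begin{lemma}\label{lem:periodic}
Let $|f_s|\leq2$ for $1\leq s\leq r$, and let $|\phi|\leq1$. Suppose that the $L_s$-blocks of $f_s$ can be split into at most $K$ classes of diameter at most $\delta\leq1$. Let $1\leq H\leq\delta\min_sL_s$ and $\max_sL_s\leq\delta|I|$. Then there are $L_s$-periodic sequences $B_s$ such that
$$
 \|A_H(\phi f_1\cdots f_r)\|_I\leq O_r(\delta)+K^r\|A_H(\phi B_1\cdots B_r)\|_I.
$$
Each $B_s$ is the mean of a proportion at least $\delta/K$ of the $L_s$-blocks of $f_s$ which meet $I$. In particular, for every seminorm $\rho$,
\begin{equation}\label{eq:seminorm}
 \rho(B_s)\leq(K/\delta)\,\EE_x\,\rho((f_s)_x),
\end{equation}
where $x$ runs over the $L_s$-blocks meeting $I$.
\end{lemma}

\begin{proof}
Consider only the blocks meeting $I$, and call a class large if it contains a proportion at least $\delta/K$ of them. Define $\tilde f_s$ by replacing each block by the mean of its class, so that $\|f_s-\tilde f_s\|_I\leq3\delta$. For all but $O_r(\delta|I|)$ elements $n\in I$, the interval $[n,n+H)$ lies in $I$ and, for each $s$, in a single $L_s$-block from a large class. For these $n$, replacing the $f_s$ by the $\tilde f_s$ costs $O_r(\delta)$ on average, and
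$$
 A_H(\phi\tilde f_1\cdots\tilde f_r)(n)=A_H(\phi B_1\cdots B_r)(n)
$$
for one of at most $K^r$ tuples of means of large classes. Take the tuple which maximises $\|A_H(\phi B_1\cdots B_r)\|_I$.
\end{proof}

The periodic averages will be estimated with the help of the identity
\begin{equation}\label{eq:parseval}
 \sum_{m=0}^{L-1}\big|\EE_{0\leq t<H}\,e((m/L+\beta)t)\big|^2=L/H\qquad(1\leq H\leq L,\ \beta\in\RR).
\end{equation}

For real $h\geq0$, let $L(h)$ be the largest power of $k$ not exceeding $e^h$. Let $a^h$ be the sequence obtained from $a$ by averaging over each $L(h)$-block. Put $c_0=1/(D+2)$. We now show that $a^h$ changes slowly with $h$. It matters here that the classes in the definition of tameness are shared by windows at all positions.

\begin{lemma}\label{lem:increment}
Let $a$ be $(k,D)$-tame, let $w\geq1$ and $1\leq J\leq h\leq h'\leq h+w$, and let $|I|\geq e^{h+J}$. Then $\|a^h-a^{h'}\|_I\ll(w/J)^{c_0}$.
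\end{lemma}

\begin{proof}
Write $L(h)=k^u$ and $L(h')=k^{u+v}$, so that $v\ll w$. We may assume that $v\geq1$ and that $J/w$ is large. Put $j=\lfloor J/\log k\rfloor\leq u$ and $m=\lfloor j/v\rfloor\gg J/w$. For $0\leq t<m$ and a function $g$ on $[0,k^j)$, let $\Delta_tg$ be the average of $g$ over $k^{tv}$-blocks minus its average over $k^{(t+1)v}$-blocks. The $\Delta_t$ are mutually orthogonal projections.

Let $\delta=m^{-c_0}$, and choose one element from each of at most $\delta^{-D}$ classes of diameter at most $\delta$ in $\cW_j(a)$. For some $t$, the sum of $\|\Delta_tg\|_2^2$ over the chosen elements is at most $\delta^{-D}/m=\delta^2$. For this $t$ we have $\|\Delta_tg\|_2\leq2\delta$ for every $g\in\cW_j(a)$.

Now put $i=u-tv\geq0$, and let $g_{x,z}$ be the window with parameters $i,x,z$. Then
$$
 (a^h-a^{h'})(k^{i+j}x+k^iy+z)=\EE_{0\leq z'<k^i}\,\Delta_tg_{x,z'}(y).
$$
Hence $|a^h-a^{h'}|$ has mean at most $2\delta$ on every $k^{i+j}$-block. Since $k^{i+j}\leq|I|$, the blocks meeting $I$ have total length at most $3|I|$.
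\end{proof}

\begin{lemma}\label{lem:fourier}
Let $a$ be $(k,D)$-tame, let $2\leq J\leq h\leq h'$, and put $f=a^h-a^{h'}$. Let $L\geq L(h')$ be a power of $k$, and let $|I|\geq e^{h'+J}$. Then for every $\theta\in L^{-1}\ZZ$,
$$
 \EE_x|\widehat{f_x}(\theta)|\ll J^{-c_0/2},
$$
where $x$ runs over the $L$-blocks meeting $I$.
\end{lemma}

\begin{proof}
Each $f_x$ has mean zero, so we may assume that $0<|\theta|\leq1/2$. Let $h_1$ and $h_2$ be the points of the real interval $[h,h']$ closest to $\log(1/(J|\theta|))$ and $\log(J/|\theta|)$, respectively. Write
$$
 f=(a^h-a^{h_1})+(a^{h_1}-a^{h_2})+(a^{h_2}-a^{h'}).
$$
The first term either vanishes or has mean zero on blocks of length $L(h_1)\leq1/(J|\theta|)$. The third either vanishes or is constant on blocks of length $L(h_2)\geq J/(k|\theta|)$. Both therefore contribute $O(1/J)$ to each $\widehat{f_x}(\theta)$. To the second term apply Lemma \ref{lem:increment}, with $w=2\log J$, on the union of the $L$-blocks meeting $I$.
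\end{proof}

Multiplicative independence will enter only through the following observation.

\begin{lemma}\label{lem:prime}
Let $k_s$, $s\in S$, be finitely many pairwise multiplicatively independent bases, and let $p$ be a prime dividing one of them. Then $v_p(k_s)/\log k_s$ attains its maximum at a unique $s\in S$.
\end{lemma}

\begin{proof}
The maximum is positive, and two equal positive values would make some $\log k_s/\log k_{s'}$ rational.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Throughout this section the bases $k_1,\dots,k_r$ are pairwise multiplicatively independent.

\subsection{The last digits}\label{sec:last}

Suppose that for each $\nu\in\NN$ we are given $(k_s,D)$-tame sequences $a_s^{(\nu)}$, extended by zero to $\ZZ$, and an interval $I_\nu\subset\NN_0$, with $|I_\nu|\to\infty$. Fix a nonprincipal ultrafilter on $\NN$. The uniformly bounded families $f=(f^{(\nu)})$ of functions on $\ZZ$ form a commutative $C^*$-algebra. The limit along the ultrafilter
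$$
 \lambda(f)=\lim_\nu\EE_{n\in I_\nu}f^{(\nu)}(n)
$$
is a state on this algebra, invariant under the shift $Tf(n)=f(n+1)$. We may thus regard the families $a_s$ as bounded functions on a probability space with measure $\lambda$ and an invertible measure-preserving transformation $T$.

Let $E_q$ be the conditional expectation onto the $T^q$-invariant functions. By the mean ergodic theorem, $A_{q,H}\to E_q$ strongly as $H\to\infty$. As $m\to\infty$, the operators $E_{m!}$ converge strongly to the conditional expectation $E_\cK$ onto the rational Kronecker factor $\cK$. The space $L^2(\cK)$ is spanned by the eigenfunctions whose eigenvalues are roots of unity.

\begin{lemma}\label{lem:spectral}
Let $a=(a^{(\nu)})$ be a family of $(k,D)$-tame sequences, and let $\sigma$ be the spectral measure of $a-E_\cK a$ on $\RR/\ZZ$. Let $p$ be a prime dividing $k$, and let $\Lambda,\eta>0$. For every sufficiently large $t$ there are infinitely many $i\geq t$ such that
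$$
 \sigma\{\theta:\|k^ip^{-t}\theta-\xi\|\leq\Lambda p^{-t}\}\leq\eta\qquad\text{for all }\xi\in\RR.
$$
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the image of the spectral measure of $a$ under multiplication by $k^i$. We first show that $\{\sigma_i:i\geq0\}$ is totally bounded in the total variation norm.

To a window $g$ of length $j$ attach the measure $m_g=k^{-j}|\sum_yg(y)e(-y\theta)|^2\,d\theta$. By the Cauchy--Schwarz inequality, $\|m_g-m_{g'}\|\leq2\|g-g'\|_2$. Let $m^{(\nu)}_{i,j}$ be the average over $n\in I_\nu$ of $m_g$, where $g$ is the window of $a^{(\nu)}$ obtained by varying the digits of $n$ in positions $[i,i+j)$. For each $h\in\ZZ$,
$$
 \lim_\nu\int e(h\theta)\,dm^{(\nu)}_{i,j}=\lambda(T^{k^ih}a\cdot\bar a)+O(|h|k^{-j}).
$$
So $\sigma_i$ is the weak-$*$ limit of $m_{i,j}^{(\nu)}$, taken along the ultrafilter first in $\nu$ and then in $j$. By tameness, $m_{i,j}^{(\nu)}$ lies within $2\delta$ of the convex hull of $\lfloor\delta^{-D}\rfloor$ measures of mass at most $1$ which do not depend on $i$. This property passes to the limit, because the norm is weak-$*$ lower semicontinuous. Total boundedness follows.

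For each $c>0$, only finitely many points are atoms of mass at least $c$ for some member of a totally bounded family. Hence every atom of $\sigma_0$ has a finite orbit under multiplication by $k$, and so is rational. Therefore $\sigma$ is the continuous part of $\sigma_0$, and its image under multiplication by $k^i$ is the continuous part of $\sigma_i$. These continuous parts also form a totally bounded family. Consequently
$$
 \omega(\rho):=\sup_{i,\xi}\sigma\{\theta:\|k^i\theta-\xi\|\leq\rho\}\longrightarrow0\qquad\text{as }\rho\to0.
$$

Put $m=\lceil2/\eta\rceil$ and choose $d\geq1$ with $\omega(2\Lambda k^{-d})<m^{-2}$. Let $p^t>4\Lambda k^{md}$. Suppose that for every large $i$ there is a set $S_i=\{\theta:\|k^ip^{-t}\theta-\xi_i\|\leq\Lambda p^{-t}\}$ with $\sigma(S_i)>\eta$. Take $m$ large indices in an arithmetic progression of difference $d$. Since $\sigma$ has mass at most $1$, two of them, $i<i'$, satisfy $\sigma(S_i\cap S_{i'})\geq m^{-2}$.

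For $\theta,\theta'\in S_i\cap S_{i'}$ we have $k^ip^{-t}(\theta-\theta')\equiv\beta\pmod1$, where $|\beta|$ and $\|k^{i'-i}\beta\|$ are both at most $2\Lambda p^{-t}$. Since $|k^{i'-i}\beta|<1/2$, it follows that $|\beta|\leq2\Lambda k^{-d}p^{-t}$. Thus $\|k^i(\theta-\theta')\|\leq2\Lambda k^{-d}$, which gives $\sigma(S_i\cap S_{i'})\leq\omega(2\Lambda k^{-d})$. This contradicts the choice of $d$.
\end{proof}

\begin{proposition}\label{prop:last}
We have $E_\cK(a_1\cdots a_r)=(E_\cK a_1)\cdots(E_\cK a_r)$.
\end{proposition}

\begin{proof}
We argue by induction on $r$, the case $r=1$ being trivial. Fix a prime $p\mid k_1\cdots k_r$. By Lemma \ref{lem:prime} we may assume that $v_p(k_s)/\log k_s$ is maximal only for $s=1$. Put $b_*=a_1-E_\cK a_1$ and $F=b_*a_2\cdots a_r$. It is enough to prove that $E_qF=0$ for each $q$. If $\phi$ is the indicator function of a residue class modulo $q$, then $\phi A_{q,H}F=q\phi A_{qH}(\phi F)$. So it is enough to prove that $E_1(\phi F)=0$ for each such $\phi$.

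Fix a small $\delta>0$, put $K=(3/\delta)^D$, and let $\eta>0$ be small in terms of $\delta$. Choose $q_1,H_1$ so that $b=a_1-A_{q_1,H_1}a_1$ satisfies $\|b-b_*\|_{L^2(\lambda)}\leq\eta$. Apply Lemma \ref{lem:spectral} to $a_1$ with $\Lambda=\eta^{-2}$. Fix a suitable $t$, and then a sufficiently large suitable $i$. Put
$$
 L=L_1=k_1^i,\qquad g=L/p^t,\qquad H=\lfloor\delta L\rfloor.
$$
For $s\geq2$ let $L_s$ be the power of $k_s$ in $[L,k_sL)$, and let $Q=\operatorname{lcm}(g,q,L_2,\dots,L_r)$. Since $i$ is large, the choice of $k_1$ gives $v_p(Q)=v_p(g)$. Hence $\gcd(L,Q)=g$.

Two $L$-blocks of $a_1^{(\nu)}$ at distance at most $\delta/3$ give $L$-blocks of $b^{(\nu)}$ at distance at most $2\delta/3+4(q_1H_1/L)^{1/2}\leq\delta$. So for large $\nu$, Lemma \ref{lem:periodic} applies to $b^{(\nu)},a_2^{(\nu)},\dots,a_r^{(\nu)}$ on $I_\nu$. It yields an $L$-periodic sequence $B=B_1$ and a $Q$-periodic sequence $\Phi=\phi B_2\cdots B_r$ with $|\Phi|\leq1$.

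For a $p^t$-th root of unity $\zeta$, let $\Pi_\zeta$ be the projection of the $L$-periodic sequences onto the $\zeta$-eigenspace of the shift by $g$. Write $\Phi(n)=\sum_\beta e(\beta n)\Phi_\beta(n)$, where $\beta$ runs over representatives of $Q^{-1}\ZZ/g^{-1}\ZZ$ and the $\Phi_\beta$ are $g$-periodic. Then $\sum_\beta\|\Phi_\beta\|_2^2\leq1$ and
$$
 B(n)\Phi(n)=\sum_\beta\sum_{\alpha\in L^{-1}\ZZ/\ZZ}\widehat{B\Phi_\beta}(\alpha)\,e((\alpha+\beta)n).
$$
The frequencies $\alpha+\beta$ are distinct modulo $1$. Moreover, $\overline{\Phi_\beta(n)}e(\alpha n)$ lies in an eigenspace of the shift by $g$, so $|\widehat{B\Phi_\beta}(\alpha)|\leq\|\Phi_\beta\|_2\max_\zeta\|\Pi_\zeta B\|_2$. By \eqref{eq:parseval},
\begin{equation}\label{eq:coset}
 \EE_{n\bmod LQ}|A_H(B\Phi)(n)|^2\leq(L/H)\max_\zeta\|\Pi_\zeta B\|_2^2.
\end{equation}

Put $M=\lceil\eta p^t\rceil$ and $U_\zeta=\EE_{0\leq m<M}\zeta^{-m}T^{gm}$. On $L$-periodic sequences we have $\Pi_\zeta=\Pi_\zeta U_\zeta$. Applying $U_\zeta$ to the periodic extension of a block of $b^{(\nu)}$ gives the corresponding block of $U_\zeta b^{(\nu)}$, except in at most $\eta L$ places. Averaging over the blocks meeting $I_\nu$, we get
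$$
 \lim_\nu\EE_x\|\Pi_\zeta b^{(\nu)}_x\|_2\leq\|U_\zeta b_*\|_{L^2(\lambda)}+O(\eta^{1/2}).
$$
If $\zeta=e(\xi)$, then by the choice of $i$,
$$
 \|U_\zeta b_*\|_{L^2(\lambda)}^2=\int\big|\EE_{0\leq m<M}\,e(m(g\theta-\xi))\big|^2d\sigma(\theta)\leq\eta+\Big(\frac{p^t}{2M\Lambda}\Big)^2\ll\eta.
$$
Combining these bounds with Lemma \ref{lem:periodic}, \eqref{eq:seminorm} and \eqref{eq:coset}, we obtain
$$
 \|E_1(\phi F)\|_{L^1(\lambda)}\leq\|A_H(\phi F)\|_{L^1(\lambda)}\ll\delta+K^{r+1}\delta^{-3/2}\eta^{1/2}.
$$
Let $\eta\to0$ and then $\delta\to0$.
\end{proof}

\subsection{The middle digits}

We return to individual $(k_s,D)$-tame sequences $a_s$. Let $L_s(h)$ and $a_s^h$ be defined as in Section \ref{sec:prelim} with respect to the base $k_s$, and put
$$
 F_h=a_1^h\cdots a_r^h.
$$
We will show that the mean of $F_h$ over an interval hardly changes as $e^h$ grows from a large constant to a small multiple of the length of the interval. The obstacles are approximate linear relations between the numbers $1/L_s(h)$. We do not rule these out, and only bound the number of scales at which they occur.

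\begin{lemma}\label{lem:resonance}
Fix $0<\gamma<1$. Let $J$ be large in terms of $\gamma$ and the bases, let $w=J^{1-\gamma}$, and let $h\geq0$. Call an integer $u\in[0,2J/w]$ \emph{resonant} if there are integers $m_s$, not all zero, such that
$$
 |m_s|\leq e^{8w}\qquad\text{and}\qquad\Big|\sum_{s=1}^r\frac{m_s}{L_s(h+uw)}\Big|\leq e^{-h-3J}.
$$
Then there are $O((\log J)^r)$ resonant integers.
\end{lemma}

\begin{proof}
We first note that there is $0<\eta\leq1$ with the following property. For all $h_1\geq0$ and all large $\Delta$, the integers $K_s=L_s(h_1+\Delta)/L_s(h_1)$ satisfy
\begin{equation}\label{eq:norelation}
 \sum_sb_s/K_s\neq0\qquad\text{for all }b\in\ZZ^r\text{ with }0<\max_s|b_s|\leq e^{\eta\Delta}.
\end{equation}
Indeed, apply Lemma \ref{lem:prime} to the support of $b$, obtaining a prime $p$ and a maximising index. We have $v_p(K_s)=\Delta v_p(k_s)/\log k_s+O(1)$, and $0\leq v_p(b_s)\leq\eta\Delta/\log2$ on the support. If $\eta$ is small, the term with the maximising index has strictly smaller valuation than every other term.

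Put $G=9(r+1)/\eta$. Call integers $u_1<\dots<u_\ell$ a \emph{chain} if
$$
 u_{j+1}-u_j\geq G(u_j-u_1+1)\qquad(1\leq j<\ell).
$$
We claim that any set $U$ of at least $C_\ell(\log J)^{\ell-1}$ integers in $[0,2J]$ contains a chain of length $\ell$, for a suitable $C_\ell$ depending on $G$. Let $u^*=\max U$, and discard the elements with $u^*-u<4G$. Split the rest into $O(\log J)$ ranges $2^v\leq u^*-u<2^{v+1}$, and split each range into $O(G)$ pieces of diameter at most $2^v/(2G)$. Some piece contains $\gg|U|/\log J$ elements of $U$, and appending $u^*$ to any chain in that piece gives a chain. The claim follows by induction.

Suppose now that the lemma fails. By the pigeonhole principle, we may restrict attention to resonant integers which lie in an interval of diameter $J/(4rw)$ and whose vectors $(m_s)$ have the same support $S$. Among these there is a chain $u_1<\dots<u_\ell$ with $\ell=|S|$. Let $m^{(j)}$ be the vector belonging to $u_j$, and put
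$$
 \theta^{(j)}=\big(m_s^{(j)}/L_s(h+u_jw)\big)_{s\in S}.
$$

These vectors are linearly independent. To see this, let $1\leq j<\ell$ and multiply the $s$-th coordinate by $L_s(h+u_jw)$. Then $\theta^{(1)},\dots,\theta^{(j)}$ become integer vectors with entries of size at most $e^{(u_j-u_1+9)w}$. By Cramer's rule they are orthogonal to a nonzero vector $b\in\ZZ^S$ with entries of size at most $e^{r(u_j-u_1+9)w}$. If $\theta^{(j+1)}$ lay in their span, we would have
$$
 \sum_{s\in S}b_sm_s^{(j+1)}\,\frac{L_s(h+u_jw)}{L_s(h+u_{j+1}w)}=0.
$$
The coefficients $b_sm_s^{(j+1)}$ are not all zero, since $m^{(j+1)}$ has support $S$. By the chain condition they are of size at most $e^{\eta\Delta}$, where $\Delta=(u_{j+1}-u_j)w$. This contradicts \eqref{eq:norelation}.

Finally, multiply the $s$-th coordinate by $L_s(h+u_\ell w)$. The vectors $\theta^{(j)}$ become the rows of a nonsingular integer matrix with entries of size at most $e^{9w+J/(4r)}$. This matrix sends the vector with coordinates $1/L_s(h+u_\ell w)\geq e^{-h-2J}$ to a vector with coordinates of size at most $e^{-h-3J}$. Cramer's rule gives $e^J\leq r!\,e^{9rw+J/4}$, which is false for large $J$.
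\end{proof}

\begin{lemma}\label{lem:step}
There is $c>0$, depending only on $r$ and $D$, such that
$$
 \EE_{n\in I}\big(F_h(n)-F_{h'}(n)\big)\ll J^{-c}
$$
whenever $2\leq J\leq h\leq h'\leq h+J$ and $|I|\geq e^{h+4J}$.
\end{lemma}

\begin{proof}
We may assume that $J$ is large. Put
$$
 \gamma=\frac{c_0}{4((r+1)D+3)},\qquad w=J^{1-\gamma},\qquad\delta=J^{-2\gamma},\qquad K=\delta^{-D}.
$$
We pass from $h$ to $h'$ in $O(J^\gamma)$ steps, the $u$-th of which goes from $h_u=h+uw$ to $h_u'=\min(h_u+w,h')$. The difference $F_{h_u}-F_{h_u'}$ is a sum of $r$ products $f_1\cdots f_r$. In each product one factor is $a_s^{h_u}-a_s^{h_u'}$, and every other factor is $a_s^{h_u}$ or $a_s^{h_u'}$. Lemma \ref{lem:increment} bounds the mean of such a product by $O(J^{-\gamma c_0})$. By Lemma \ref{lem:resonance}, the steps for which $u+2$ is resonant contribute $O(J^{-\gamma c_0}(\log J)^r)$ in total. It remains to show that
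\begin{equation}\label{eq:goodstep}
 \EE_{n\in I}\,f_1(n)\cdots f_r(n)\ll\delta
\end{equation}
when $u+2$ is not resonant, for these steps then contribute $O(J^{-\gamma})$ in total.

By symmetry we may assume that $f_1$ is the difference. Put $L_s=L_s(h_u+2w)$ and $H=\lfloor\delta\min_sL_s\rfloor$. The $L_s$-blocks of $f_s$ are the images of those of $a_s$ under an orthogonal projection, so they fall into at most $K$ classes of diameter at most $\delta$. Lemma \ref{lem:periodic} gives
\begin{equation}\label{eq:reduced}
 |\EE_{n\in I}\,f_1(n)\cdots f_r(n)|\ll\delta+K^r\|A_H(B_1\cdots B_r)\|_I.
\end{equation}
Here $B_s$ is $L_s$-periodic, bounded by $2$, and constant on blocks of length $L_s(h_u)\gg e^{-2w}L_s$. By \eqref{eq:seminorm} and Lemma \ref{lem:fourier},
\begin{equation}\label{eq:smallcoeff}
 \max_\theta|\widehat{B_1}(\theta)|\ll(K/\delta)J^{-c_0/2}.
\end{equation}

Let $N=\lfloor e^{7w}\rfloor$, and note that $2N<L_s$. Let $P_s$ be the convolution of $B_s$ on $\ZZ/L_s\ZZ$ with the Fej\'er kernel $N^{-1}|\sum_{0\leq m<N}e(mt/L_s)|^2$. The kernel has mean $1$, and it is $O(e^{-w})$ when $\|t/L_s\|\geq e^{-3w}$. Translation by any other $t$ changes $B_s$ by $O(e^{-w})$ in mean. So $|B_s-P_s|$ has mean $O(e^{-w})$, and we may replace each $B_s$ by $P_s$ in \eqref{eq:reduced}. Also $|P_s|\leq2$ and $|\widehat{P_s}|\leq|\widehat{B_s}|$.

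Expand
$$
 \prod_sP_s(n)=\sum_{m}e(\theta_mn)\prod_s\widehat{P_s}(m_s/L_s),\qquad\theta_m=\sum_sm_s/L_s,
$$
where $m$ runs over integer vectors with all $|m_s|<N$. As $u+2$ is not resonant, we have $e^{-h-3J}\leq|\theta_m-\theta_{m'}|\leq1/2$ for $m\neq m'$. Hence the mean of $e((\theta_m-\theta_{m'})n)$ over $I$ is at most $e^{-J}$ in absolute value. There are $e^{O(w)}$ pairs $(m,m')$, so
$$
 \EE_{n\in I}|A_H(P_1\cdots P_r)(n)|^2=\sum_m\big|\EE_{0\leq t<H}\,e(\theta_mt)\big|^2\prod_s|\widehat{P_s}(m_s/L_s)|^2+O(e^{-J/2}).
$$
We bound the factor with $s=1$ by \eqref{eq:smallcoeff}, sum over $m_1$ by \eqref{eq:parseval}, and sum over the other $m_s$ by Parseval's identity. The result is $O(\delta^{-3}K^2J^{-c_0})$. The right-hand side of \eqref{eq:reduced} is therefore $O(\delta+\delta^{-(r+1)D-3/2}J^{-c_0/2})$. Since $J^{-c_0/2}=\delta^{(r+1)D+3}$, this proves \eqref{eq:goodstep}.
\end{proof}

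\begin{proposition}\label{prop:middle}
Let $h\geq2$, let $R\geq e^{5h}$ be an integer, and let $|I|$ be large in terms of $h$ and $R$. Split $I$ into $R$ intervals $P$ whose lengths differ by at most $1$. Then
$$
 \sum_P\frac{|P|}{|I|}\Big|\EE_{n\in P}F_h(n)-\prod_s\EE_{n\in P}\,a_s(n)\Big|\ll h^{-c}+(h/\log R)^{c_0}.
$$
\end{proposition}

\begin{proof}
Let $M=\log\lfloor|I|/R\rfloor$. Starting from $h_0=h$, define
$$
 J_i=\min\big(h_i,(M-h_i)/4\big),\qquad h_{i+1}=\min(h_i+J_i,M-4h),
$$
until $M-4h$ is reached. All the $J_i$ are at least $h$. They double while $h_i\leq M/5$, and afterwards they decrease with ratio $3/4$. So $\sum_iJ_i^{-c}\ll h^{-c}$, and Lemma \ref{lem:step} gives, for every $P$,
$$
 \EE_{n\in P}F_h(n)=\EE_{n\in P}F_{M-4h}(n)+O(h^{-c}).
$$
The means of $a_s$ and $a_s^{M-4h}$ over $P$ differ by $O(e^{-4h})$. Lemma \ref{lem:increment}, with $w=5h$ and $J=\log R$, gives
$$
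 \|a_s^{M-4h}-a_s^{M+h}\|_I\ll(h/\log R)^{c_0}.
$$
Up to an acceptable error, we may therefore replace $F_h$ by $F_{M+h}$ and $a_s$ by $a_s^{M+h}$ in the sum to be estimated. The sequences $a_s^{M+h}$ are constant on all but $O(1+Re^{-h})$ of the intervals $P$, and where they are constant the summand vanishes.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the Main Theorem]
Suppose that the theorem fails for some $D$ and $\e$. For each $\nu$ choose sequences $a_s^{(\nu)}$ and an interval $I_\nu$ for which the conclusion fails with $C=\nu$. Then $|I_\nu|>\nu$, since otherwise the partition into singletons would do. So we are in the setting of Section \ref{sec:last}. By Proposition \ref{prop:last} there is $q$ such that
$$
 \Big\|E_q(a_1\cdots a_r)-\prod_sE_qa_s\Big\|_{L^1(\lambda)}<\e/4.
$$

For $0\leq v<q$ put $a_{s,v}(n)=a_s(qn+v)$, and define $\tilde a_s^h$ by $\tilde a_s^h(qn+v)=a_{s,v}^h(n)$. The averaging operator which sends $a_s$ to $\tilde a_s^h$ is a contraction of $L^2(\lambda)$. It moves any $f$ by at most $\sum_{|t|<L_s(h)}\|T^{qt}f-f\|_{L^2(\lambda)}$, so it fixes the $T^q$-invariant functions. For a bounded family $f$, it sends $T^qf-f$ to a family of size $O(\|f\|_\infty/L_s(h))$. As in the mean ergodic theorem, it follows that $\tilde a_s^h\to E_qa_s$ in $L^2(\lambda)$ as $h\to\infty$. Hence for large $h$ the family
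$$
 G=a_1\cdots a_r-\tilde a_1^h\cdots\tilde a_r^h
$$
satisfies $\|E_qG\|_{L^1(\lambda)}<\e/4$.

By Lemma \ref{lem:AP}, the sequences $a_{s,v}^{(\nu)}$ are $(k_s,D')$-tame with $D'$ independent of $\nu$. Choose a large $h$, and then $R$, so that the bound in Proposition \ref{prop:middle} for the exponent $D'$ is less than $\e/2$. Then choose $H$ with $\|A_{q,H}G\|_{L^1(\lambda)}<\e/4$.

For large $\nu$, apply Proposition \ref{prop:middle} to the sequences $a_{s,v}^{(\nu)}$ on each interval $\{n:qn+v\in I_\nu\}$. We obtain a partition of $I_\nu$ into $qR$ progressions $P$ of difference $q$, for which the sum in the Main Theorem is at most
$$
 \frac\e2+\frac1{|I_\nu|}\sum_P\Big|\sum_{n\in P}G^{(\nu)}(n)\Big|\leq\frac\e2+\|A_{q,H}G^{(\nu)}\|_{I_\nu}+\frac{4qRH}{|I_\nu|}.
$$
This is less than $\e$ for infinitely many $\nu$, and in particular for some $\nu\geq qR$. This contradicts the choice of $a_s^{(\nu)}$ and $I_\nu$.
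\end{proof}

\section{Applications}\label{sec:app}

We begin with the product formula. The sequences in it may depend on $N$.

\begin{corollary}\label{cor:product}
Let $k_1,\dots,k_r$ be pairwise multiplicatively independent, and for each $N$ let $a_{s,N}$ be $(k_s,D)$-tame. Suppose that for each $s\geq2$ there is $\alpha_s$ such that $\EE_{n\in P_N}a_{s,N}(n)\to\alpha_s$ whenever $P_N\subset[0,N)$ are arithmetic progressions with $\liminf|P_N|/N>0$. Then
$$
 \EE_{n<N}\prod_{s=1}^ra_{s,N}(n)=\alpha_2\cdots\alpha_r\,\EE_{n<N}\,a_{1,N}(n)+o(1).
$$
\end{corollary}

\begin{proof}
Apply the Main Theorem to $[0,N)$. The progressions with fewer than $\e N/C$ elements contribute $O(\e)$. On each of the others, $a_{s,N}$ has mean $\alpha_s+o(1)$ for $s\geq2$.
\end{proof}

For example, let $f_s$ be any real $k_s$-regular sequences. By Lemma \ref{lem:examples}, the sets $\{n:f_s(n)\leq t\}$ are tame uniformly in $t$. Suppose that each $f_s$, after an increasing normalisation depending on $N$, has a limit law which is the same on all progressions as above. Then the joint limit law exists and is the product of these laws.

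The hypothesis holds for the sum of digits $S_k$, with the Gaussian law. Indeed, on a $k^j$-block in $[0,N)$ with $k^j\asymp N$, the function $S_k$ is a bounded constant plus a sum of $j$ independent digits. One passes from intervals to progressions using the fact that $S_k(n+1)-S_k(n)$ is bounded in probability. Thus the normalised digit sums in bases $3$, $6$, $12$ and $18$, say, are asymptotically independent Gaussians. They are also jointly asymptotically independent of any event $f(n)\leq t_N$ with $f$ a real $2$-regular sequence.

The next corollary extends the application given in \cite{BK}. Let $t_{12}(n!)$ denote the last nonzero digit of $n!$ in base $12$.

\begin{corollary}
Let $y\in\{4,8\}$, and let $l\geq2$ not be a power of $3$. Then $\{n:t_{12}(n!)=y\}$ does not coincide almost everywhere with any $l$-tame set. In particular, it is not $l$-stochastic.
\end{corollary}

\begin{proof}
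Let $u(n)=\pm1$ according as the number of base-$9$ digits of $n$ in $\{2,3,4,6,7\}$ is even or odd. Deshouillers and Ruzsa \cite{DR} showed that $t_{12}(n!)=6-2u(n)$ almost everywhere; see also \cite[Section 4]{BK}. The sequence $u$ is $3$-automatic, hence $3$-tame. We have
$$
 \sum_{n<9^j}u(n)e(n\theta)=\prod_{i<j}Q(9^i\theta),\qquad Q(\theta)=\sum_{n<9}u(n)e(n\theta).
$$
Here $\max|Q|<9$, because $u(0)=u(1)=-u(2)$. So $u$ has mean zero along every infinite arithmetic progression. By Corollary \ref{cor:product}, $u1_A$ has mean zero for every $l$-tame set $A$. For the sets in the statement this mean is $\pm1/2$.
\end{proof}

For Theorem \ref{thm:cobham}(2) we need a fact about signs of linear recurrences. For a single recurrence the argument is the one used by Bell and Gerhold \cite{BG}.

\begin{lemma}\label{lem:signs}
Let $\cV$ be a finite-dimensional shift-invariant space of real exponential polynomials $\sum_\alpha Q_\alpha(t)\alpha^t$ on $\ZZ$. Let $\Gamma$ be the group generated by the numbers $\alpha/|\alpha|$ which occur. Fix $\Psi\colon\{-1,0,1\}^\ell\to\{0,1\}$, and let $Y\subset\{0,1\}^\ZZ$ be the closure of the set of sequences $\Psi(\operatorname{sgn}v_1,\dots,\operatorname{sgn}v_\ell)$ with $v_i\in\cV$. Then, for every shift-invariant probability measure on $Y$, the spectral measure of $y\mapsto y_0$ on the unit circle is carried by $\Gamma$.
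\end{lemma}

\begin{proof}
A pointwise limit of sequences $\operatorname{sgn}v^{(\nu)}$, with $v^{(\nu)}\in\cV$, is at each $t$ the sign of the first nonzero term in a fixed finite list $w_1(t),w_2(t),\dots$ with $w_i\in\cV$, and is $0$ if there is no such term. To see this, pass to a subsequence along which the $v^{(\nu)}$ either vanish or, after normalisation, converge to some $w_1\neq0$. Where $w_1(t)=0$, the sign is that of the component of $v^{(\nu)}$ in a fixed complement of $\RR w_1$, and we use induction on the dimension.

Let $m$ be the order of the torsion subgroup of $\Gamma$. Then $\Gamma^m$ is torsion-free, so its dual is a connected torus, possibly a point. The inclusion of $\Gamma^m$ in the circle is an element $\xi$ of this torus whose multiples are equidistributed. On a residue class $c+m\ZZ$, each $w\in\cV$ either vanishes identically or satisfies
$$
 w(c+mt)=\beta^tt^d\big(Q(t\xi)+o(1)\big)\qquad(t\to+\infty),
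$$
where $\beta>0$ and $Q$ is a nonzero real trigonometric polynomial on the torus. The zero set of $Q$ is null. So for $y\in Y$, the sequence $y_{c+mt}$, $t\geq0$, coincides almost everywhere with a Riemann integrable function of $t\xi$. Hence $(y_t)_{t\geq0}$ is Besicovitch almost periodic, and its frequencies $z$ satisfy $z^m\in\Gamma^m$, that is, $z\in\Gamma$. By the ergodic theorem, the spectral measure in the statement is an average of the correlation measures of such sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cobham}]
(1) Apply the Main Theorem to $1_A$ and $1_B$ on $[0,N)$, with $\e/3$ in place of $\e$. Let $\alpha_P$ and $\beta_P$ be the densities of $A$ and $B$ in $P$. Then
\begin{align*}
 \sum_P|P|\min(\alpha_P,1-\alpha_P)&\leq\sum_P|P|(\alpha_P+\beta_P-2\alpha_P\beta_P)\\
 &\leq|(A\triangle B)\cap[0,N)|+2\e N/3.
\end{align*}
So for large $N$ the union of the progressions with $\alpha_P>1/2$ has the required property.

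(2) We use the setting of Section \ref{sec:last}, with $I_\nu=[0,\nu)$ and an arbitrary nonprincipal ultrafilter. Put $a=1_A$, which equals $1_B$ in $L^2(\lambda)$. Proposition \ref{prop:last} gives $E_\cK a=(E_\cK a)^2$. Integrating, we see that $a$ and $E_\cK a$ have the same norm, so $a\in L^2(\cK)$. Thus $h\mapsto T^ha$ extends continuously to the profinite completion $\hat\ZZ$. Put $\psi(h)=\|T^ha-a\|_{L^2(\lambda)}^2$. The zero set of $\psi$ is a closed subgroup of $\hat\ZZ$, and hence an ideal. Let $\kappa=\lim_{\iota\to\infty}k^{\iota!}\in\hat\ZZ$. Its component at a prime $p$ is $0$ if $p\mid k$, and $1$ otherwise. We claim that
\begin{equation}\label{eq:period}
 \psi(\kappa(k^m-1))=0
\end{equation}
for some $m\geq1$ independent of the ultrafilter.

Write $A=V^{-1}(Z)$, with $V$ as in \eqref{eq:regular}. Fix $i$ and $j$. For $n\in\NN_0$ and $0\leq t<j$, define $n_t$ by changing the base-$k$ digits of $n$ in positions $[i,i+j)$ to $0$, except for a single $1$ in position $i+t$. Then $V(n_t)=PM_0^tM_1M_0^{j-1-t}v$, with $P$ and $v$ independent of $t$. For $d\leq t<j-d$, the polynomials defining $Z$, evaluated at $V(n_t)$, are exponential polynomials in $t$. They lie in a space $\cV$ as in Lemma \ref{lem:signs} which is independent of $i,j,n$. So the word $(a(n_t))_{d\leq t<j-d}$ occurs in the corresponding subshift $Y$. Let $m$ be the order of the torsion subgroup of the corresponding group $\Gamma$.

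Fix $t,t'<j$, and let $\phi_i$ be the indicator function of $\{n:n=n_t\}$. Then
$$
 \lambda\{n:a(n_t)\neq a(n_{t'})\}=k^j\lambda\big(\phi_i\,|T^{k^i(k^{t'}-k^t)}a-a|^2\big).
$$
The functions $\phi_i-k^{-j}$ are orthogonal for indices differing by at least $j$, so they tend weakly to zero. Along $i=\iota!$ the right-hand side therefore tends to $\psi(\kappa(k^{t'}-k^t))$. Take a limit point of the distributions of the words above along these $i$, average it over shifts, and take a limit point as $j\to\infty$. We obtain a shift-invariant probability measure $\mu$ on $Y$. If $\rho$ is the spectral measure of $y\mapsto y_0$, then for $\tau\geq1$,
\begin{equation}\label{eq:pumping}
 \int|z^\tau-1|^2\,d\rho(z)=\mu\{y_0\neq y_\tau\}=\lim_{j\to\infty}\EE_{0\leq t<j}\,\psi\big(\kappa k^t(k^\tau-1)\big).
\end{equation}

As $\iota\to\infty$, we have $\kappa k^\tau\to\kappa$ uniformly over the positive multiples $\tau$ of $\iota!$. So the right-hand side of \eqref{eq:pumping} tends to zero uniformly over these $\tau$. This implies that every atom of $\rho$ is a root of unity. By Lemma \ref{lem:signs}, $\rho$ is carried by the countable group $\Gamma$, and hence by the $m$-th roots of unity. So \eqref{eq:pumping} vanishes for $\tau=m$. Since $\psi$ is continuous and nonnegative, and $\kappa k^t$ lies in any given neighbourhood of $\kappa$ for a set of $t$ of positive density, \eqref{eq:period} follows.

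In the same way, $\psi(\kappa'(l^{m'}-1))=0$ for $\kappa'=\lim l^{\iota!}$ and some $m'$ independent of the ultrafilter. As $k$ and $l$ are coprime, $\kappa+\kappa'-\kappa\kappa'=1$. Hence $\psi(q)=0$ for $q=(k^m-1)(l^{m'}-1)$. This holds for every nonprincipal ultrafilter, so $A\triangle(A+q)$ has density zero.
\end{proof}

\appendix

\section{Two examples}

The first example shows that Cobham's theorem in its exact form fails for probabilistic automata.

\begin{proposition}
The set $\{6^j:j\geq0\}$ is both $2$-stochastic and $3$-stochastic.
\end{proposition}

\begin{proof}
Let $p\in\{2,3\}$. Put $g(0)=0$ and $g(n)=6^{v_p(n)}$ for $n\geq1$. Since $g(pn)=6g(n)$ and $g(pn+c)=1$ for $0<c<p$, the sequence $g$ is $p$-regular. A positive integer $n$ is a power of $6$ exactly when $n=g(n)$. Regular sequences form a ring \cite{AS}, so the powers of $6$ form the positivity set of the $p$-regular sequence $n(1-2(n-g(n))^2)$. By Turakainen's theorem \cite{Turakainen}, the words on which a real weighted automaton takes positive values form a stochastic language.
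\end{proof}

The second shows that the progressions in Theorem \ref{thm:cobham} must be allowed to depend on $N$.

\begin{proposition}
For any $k,l\geq2$ there are a $k$-semialgebraic set $A$ and an $l$-semialgebraic set $B$ which coincide almost everywhere but are not periodic almost everywhere.
\end{proposition}

\begin{proof}
Put $\rho=1/100$ and $U_i=\{\theta\in\RR:|\sin\pi(i\theta-\sqrt2)|<\rho^i\}$. The components of $U_i$ are centred at the points of $(\ZZ+\sqrt2)/i$ and have length strictly between $\rho^i/(2i)$ and $\rho^i/i$. We claim that if $i_1<i_2<\cdots$ grows fast enough, then there is $\theta$ such that, for $i\geq i_1$, we have $\theta\in U_i$ exactly when $i$ is one of the $i_\nu$.

Suppose that a closed interval $\Theta_\nu\subset U_{i_\nu}$ of length $\ell=\rho^{i_\nu}/(2i_\nu)$ has been chosen. The components of the sets $U_i$, $i>i_\nu$, which meet $\Theta_\nu$ have total length at most $\sum_{i>i_\nu}(i\ell+2)\rho^i/i<\ell/2$. Let $N$ be large. For $i<N$, the centres of components of $U_i$ and $U_N$ are at distance $\gg N^{-3}$, so the components can meet only if $i\ll\log N$. There are $N\ell+O(1)$ components of $U_N$ inside $\Theta_\nu$, and at most $N\ell/2+O(\log^2N)$ of them meet some $U_i$ with $i_\nu<i<N$. We may thus take any large $N$ as $i_{\nu+1}$, and choose $\Theta_{\nu+1}$ in one of the remaining components. The common point $\theta$ of the $\Theta_\nu$ proves the claim.

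With $i=\lfloor\log_kn\rfloor$, the sequences $k^i$, $\rho^i$ and $\sin\pi(i\theta-\sqrt2)$ are $k$-regular in $n$, whatever values they are given at $n=0$. Hence $A=\bigcup_\nu[k^{i_\nu},2k^{i_\nu})$ is $k$-semialgebraic. Construct $B=\bigcup_\nu[l^{j_\nu},2l^{j_\nu})$ in parallel, choosing the exponents so that $k^{i_\nu}/l^{j_\nu}\to1$ and $i_{\nu+1}-i_\nu\to\infty$. Then $A$ and $B$ coincide almost everywhere. They have lower density $0$ and upper density at least $1/2$, so they are not periodic almost everywhere.
\end{proof}

\end{document}
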